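# The Optimal Hohenberg Bound for a Finite Two-Dimensional Bose Gas

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how large the zero-momentum condensate of $N$ bosons in two dimensions can be when the trap and the interactions are arbitrary. Let $A$ be the area, $\lambda$ the thermal wavelength, and $s=2N\lambda^2/(A\ln N)$. For large $N$ the condensate fraction is at most $F(s)$, where $F(s)=s/e$ for $s\le1$ and $F(s)=e^{-1/s}$ for $s\ge1$. No assumption is made about the density or its fluctuations. For every $s$ we construct an interacting gas of two-level atoms that reaches this value, so the bound is optimal. In the thermodynamic limit the largest possible fraction is asymptotic to $(2/e)(N/A)\lambda^2/\ln N$. The upper bound holds as an operator inequality for the density matrix. It therefore also gives a quantitative form of the Chester-Penrose-Onsager theorem that does not require a bounded density.

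## I. Introduction

Experiments on trapped atoms$^{1}$ involve a finite number of particles. Such a gas can have a substantial condensate even in two dimensions (2D), where the Hohenberg theorem$^{2}$ excludes one in the infinite system. Mullin$^{3}$ examined this situation for a harmonic trap. He showed that the ideal gas condenses into the lowest oscillator state, while its zero-momentum fraction $f_0/N$ falls as $1/\sqrt N$. Hohenberg's argument guarantees only a decrease as $1/\ln N$. He also used the theorem of Chester, Penrose, and Onsager$^{4}$ (CPO) to argue that a hard core must change the $N$-dependence of the pseudo-critical temperature. This leaves several questions.

First, how large can $f_0/N$ be? The interaction-independent bounds known to us$^{2-6}$ come from the Bogoliubov inequality. For a uniform gas that inequality gives $f_0/N\le s/(1+s)$ at leading order, with $s$ as in the abstract. Spin-wave theory$^{7}$ predicts the smaller value $e^{-1/s}$ for a uniform superfluid, but a nonuniform gas can exceed it. We prove that no gas exceeds $F(s)$, the concave envelope of the spin-wave value. This improves the Bogoliubov bound for every $s$, and by a factor $e$ in the thermodynamic limit.

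Second, is $F(s)$ the true maximum? It is. The uniform ideal gas gives only $1-2/s$, because its amplitude fluctuates as much as its phase. To reach $F(s)$ one must prove condensation in an interacting gas, with the exact constant. We do so for a gas whose amplitude is held fixed by an array of microtraps.

Third, what replaces the bounded density in the CPO theorem? We find that a condensate in any orbital requires a peak phase-space density of order $\ln N$, and we give an explicit constant.

Our upper bound develops the complex rotation of McBryan and Spencer,$^{8}$ which has been applied to quantum lattice models with bounded local terms.$^{9}$ In the continuum the cost of the rotation is proportional to a density that may be arbitrarily large. We therefore use a generator that is nonlinear in the density. The overlap estimate in Sec. III is related in spirit to a recent fidelity bound for decohered rotors.$^{10}$

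For the lower bound, the closest earlier result is the Fröhlich-Spencer theorem$^{11}$ for classical rotors, and our main tool is an inequality of Regev and Stephens-Davidowitz.$^{12}$ Rigorous work on dilute continuum gases includes an upper bound on the critical temperature$^{13}$ and a recent proof of condensation in three dimensions.$^{14}$ Neither gives the 2D finite-size law considered here.

Sec. II states the results. Sec. III proves the upper bound, and Sec. IV constructs the gas that reaches it. Sec. V discusses the consequences. Two technical steps are in the Appendix.

## II. Finite Systems

We consider $N$ bosons of mass $m$ in the plane, in the canonical ensemble, with

$$H=-\frac{\hbar^2}{2m}\sum_{i=1}^N\nabla_i^2+W(X),\qquad X=(x_1,\dots,x_N).\tag{1}$$

The atoms may have one internal level or any finite number. The potential $W(X)$ is a Hermitian matrix in the level indices. It is symmetric under permutations, locally integrable, and bounded below. Hard walls and hard cores, which may depend on the levels, are imposed by Dirichlet conditions. We assume only that the partition function $Z$ is finite. In particular, $W$ may contain many-body forces of either sign and may depend on $N$ and $T$.

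Let $\gamma$ be the one-body density matrix, with trace $N$ and largest eigenvalue $n_0$. Let $\rho(x)$ be the total mean density. We write

$$\lambda^2=\frac{2\pi\hbar^2}{mk_BT},\qquad \Lambda=\ln N,\qquad \rho_c=\frac{\Lambda}{2\lambda^2},\qquad F(s)=\begin{cases}s/e,&0\le s\le1,\\ e^{-1/s},&s\ge1.\end{cases}\tag{2}$$

The function $F$ is increasing and concave, and $e^{-1/s}\le F(s)\le s/e$.

**Theorem 1.** *For large $N$ there are probability densities $k,k'$ on the plane, depending only on $N$ and $\lambda$, such that for every Hamiltonian (1) and every orbital $\varphi$,*

$$\langle\varphi,\gamma\varphi\rangle\le N\int|\varphi|^2\left[(1+\varepsilon_N)F\!\left(\frac{k*\rho}{\rho_c}\right)+\varepsilon_N\frac{k'*\rho}{\rho_c}\right]dx .\tag{3}$$

*Here $\varepsilon_N=C\ln\Lambda/\Lambda$, with a universal constant $C$.*

Now confine the gas to a square $Q$ of area $A$. Let $f_0$ be the occupation of the constant orbital in one of the levels, and put $s=N/(A\rho_c)$.

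**Theorem 2.** *As $N\to\infty$, uniformly for $s$ in any interval $(0,s_0]$,*

$$\sup_H\frac{f_0}{N}=(1+o(1))\,F(s).\tag{4}$$

*The supremum is over all Hamiltonians (1) confined to $Q$. Two internal levels suffice to approach it.*

The upper bound in Eq. (4) follows from Eq. (3). Jensen's inequality on $Q$ and $\int k*\rho=\int k'*\rho=N$ give $f_0/N\le(1+\varepsilon_N)F(s)+\varepsilon_Ns$.

In the proofs we set $\hbar^2/2m=k_BT=1$. Then $\lambda^2=4\pi$ and $\rho_c=\Lambda/8\pi$.

## III. The Hohenberg and CPO Theorems

Let $K(X,Y)$ be the Hilbert-Schmidt norm, in the level indices, of the kernel of $Z^{-1/2}e^{-H/2}$. Then $\int K(X,Y)^2dY$ is the thermal probability density of $X$. Brackets denote thermal averages, and $\nabla$ is the gradient in all $2N$ coordinates.

**Lemma 1.** *Let $\Phi$ and $w$ be real symmetric Lipschitz functions, with $w$ bounded above. Put $U=2w+(|\nabla\Phi|+|\nabla w|)^2$. Then*

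$$\iint K(X,Y)^2e^{2w(X)+2\Phi(X)-2\Phi(Y)}\,dX\,dY\le\langle e^{U}\rangle.\tag{5}$$

*Proof.* Suppose first that $\Phi$ and $w$ are bounded. For $0\le t\le1$ put $\Phi_t=\Phi+tw$ and $M_t=e^{\Phi_t}e^{-tH/2}e^{-\Phi}$. The potential commutes with $\Phi_t$, so as quadratic forms

$$\mathrm{Re}\,(e^{\Phi_t}He^{-\Phi_t})=H-|\nabla\Phi_t|^2.$$

Take orthonormal vectors $\Psi_1,\dots,\Psi_l$. Let $D_t$ be the Gram determinant of the $M_t\Psi_i$, and let $P_t$ project onto their span. Liouville's formula and the variational principle give

$$\frac{d}{dt}\ln D_t=\mathrm{Tr}\,P_t\,(2w+|\nabla\Phi_t|^2-H)\le-\sum_{i\le l}E_i,$$

where the $E_i$ are the ordered eigenvalues of $H-U$.

Hence the singular values $\sigma_i$ of $M_1$ obey $\prod_{i\le l}\sigma_i^2\le\prod_{i\le l}e^{-E_i}$ for every $l$. Weyl's majorization lemma and the Golden-Thompson inequality$^{15}$ give

$$\sum_i\sigma_i^2\le\mathrm{Tr}\,e^{-H+U}\le\mathrm{Tr}\,e^{-H}e^U,$$

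which is Eq. (5). In general we truncate $\Phi$ and $w$, which does not increase their gradients. We then use Fatou's lemma on the left and dominated convergence on the right. ∎

We next localize the two arguments of the density matrix. Put $\eta=\Lambda^{-2}$. Let $\kappa$ and $\kappa_0$ be the probability densities proportional to $e^{-\eta|x|}$ and $e^{-(\eta+\eta^2)|x|}$. Define

$$n_X(u)=\sum_i\kappa(x_i-u),\qquad m_\varphi=\kappa*|\varphi|^2.$$

Write $xX'$ for the configuration obtained by adding $x$ to $N-1$ points $X'$. The definition of $\gamma$ and the triangle inequality give $\langle\varphi,\gamma\varphi\rangle\le\iint B(u,v)\,du\,dv$, where

$$B(u,v)=N\!\int\!\kappa_0(x-u)\kappa_0(y-v)|\varphi(x)||\varphi(y)|\,K(xX',Y)K(yX',Y)\,dx\,dy\,dX'dY.$$

Call a bounded symmetric function of the configuration *slow* if it is $\eta$-Lipschitz and changes by at most $\eta$ when one particle is added.

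**Lemma 2.** *Let $\Phi$ be symmetric and Lipschitz, and let $d_1,d_2$ be slow. Suppose that for all $x,y,X'$,*

$$\Phi(xX')-\Phi(yX')\ge\tfrac12(d_1+d_2)(X')-\eta^2(|x-u|+|y-v|).\tag{6}$$

*Then*

$$B(u,v)\le\tfrac12e^{C\eta}\Big\langle\big[n_X(u)m_\varphi(v)e^{-d_1}+n_X(v)m_\varphi(u)e^{-d_2}\big]e^{(1+\eta)|\nabla\Phi|^2}\Big\rangle.\tag{7}$$

*Proof.* By Eq. (6) and $2ab\le a^2+b^2$, the product $2|\varphi(x)||\varphi(y)|K(xX',Y)K(yX',Y)$ is at most $e^{\eta^2(|x-u|+|y-v|)}$ times

$$|\varphi(y)|^2K(xX',Y)^2e^{2\Phi(xX')-2\Phi(Y)-d_1(X')}+|\varphi(x)|^2K(yX',Y)^2e^{2\Phi(Y)-2\Phi(yX')-d_2(X')}.$$

We have $\kappa_0(x)e^{\eta^2|x|}=(1+\eta)^2\kappa(x)$. In the first term the integral over $y$ gives $m_\varphi(v)$. Replace $d_1(X')$ by $d_1(xX')$, at the cost of a factor $e^\eta$. By symmetry, $N\kappa(x-u)$ then becomes $n_X(u)$.

Now apply Lemma 1 with $e^{2w}=n_X(u)e^{-d_1}$. Since $|\nabla\ln n_X(u)|\le\eta$, we have $|\nabla w|\le\eta$. Therefore $(|\nabla\Phi|+|\nabla w|)^2\le(1+\eta)|\nabla\Phi|^2+2\eta$. The second term is treated in the same way, with $-\Phi$. ∎

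We turn to the proof of Theorem 1. The simplest choice in Lemma 2 is $\Phi=N^{-1/2}\sum_i\hat e\cdot x_i$, with $\hat e$ the direction of $u-v$ and $d_1=d_2=|u-v|/\sqrt N$. It gives

$$B(u,v)\le Ce^{-|u-v|/\sqrt N}\big[(\kappa*\rho)(u)\,m_\varphi(v)+(\kappa*\rho)(v)\,m_\varphi(u)\big].\tag{8}$$

We use this for $|u-v|<R=\sqrt N/\Lambda$ and for $|u-v|>R'=\sqrt N\Lambda$. The integral of $e^{-|z|/\sqrt N}$ over these two ranges is $O(N/\Lambda^2)$.

For the remaining pairs we adapt $\Phi$ to the density on all scales. Let $p_t(z)=(4\pi t)^{-1}e^{-|z|^2/4t}$, $t_0=\Lambda^8$ and $t_1=N/\Lambda^4$. Define

$$r_t(u)=1+\sum_ip_t(x_i-u),\qquad \Phi_u=\frac12\int_{t_0}^{t_1}\ln r_t(u)\,dt,\qquad L_u=\frac1{4\pi}\int_{t_0}^{t_1}\frac{dt}{t\,r_t(u)}.\tag{9}$$

Clearly $0\le L_u\le\Lambda/4\pi$. Adding a particle changes $L_u$ by $O(1/t_0)$. Also $|\nabla p_t|^2\le Cp_t/t^2$, so $|\nabla r_t|^2\le Cr_t/t^2$ and $|\nabla L_u|=O(1/t_0)$.

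The cost of the rotation follows from the identity $\int_0^\infty t\,|\nabla p_t|^2p_t^{-1}dt=1/4\pi$, valid for $z\ne0$. By the Schwarz inequality,

$$|\nabla\Phi_u|^2\le\frac1{16\pi}\sum_i\int_{t_0}^{t_1}\frac{p_t(x_i-u)}{t\,r_t(u)^2}\,dt\le\frac{L_u}4.\tag{10}$$

For the gain we use $\ln(1+a)\ge a-a^2/2$ and $p_t(z)\ge(4\pi t)^{-1}(1-|z|/2\sqrt t)$. These give

$$\Phi_u(xX')-\Phi_u(X')\ge\tfrac12L_u(X')-\tfrac12\eta^2|x-u|-C/t_0.\tag{11}$$

We also have

$$\Phi_u(yX')-\Phi_u(X')\le\tfrac12\eta^2|y-v|+\Lambda e^{-\Lambda^2/16}.\tag{12}$$

Indeed, if $|y-u|\ge R/2$, the Gaussian tail gives the last term. Otherwise $|y-v|\ge R/2$, and the first term on the right exceeds the uniform bound $\Lambda/8\pi$.

Take $\Phi=\Phi_u-\Phi_v$. Equations (11) and (12), together with their counterparts for $\Phi_v$, give Eq. (6) with the slow functions

$$d_1=\tfrac14(L_u+3L_v)-\eta,\qquad d_2=\tfrac14(3L_u+L_v)-\eta.$$

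Every particle is at least $R/2$ from one of $u$ and $v$. The cross term in $|\nabla\Phi|^2$ is therefore smaller than any inverse power of $N$, and Eq. (10) gives $|\nabla\Phi|^2\le(L_u+L_v)/4+\eta$. Lemma 2 yields

$$B(u,v)\le\tfrac12e^{C/\Lambda}\big\langle n_X(u)m_\varphi(v)e^{-L_v/2}+n_X(v)m_\varphi(u)e^{-L_u/2}\big\rangle.\tag{13}$$

Let $k_1$ be the average of $p_t$ over $[t_0,t_1]$ with weight $dt/t$, and put $\bar n(v)=\sum_ik_1(x_i-v)$. By convexity of $1/r$,

$$\frac{L_v}2\ge\frac{\theta}{1+\bar n(v)},\qquad\theta=\frac{\ln(t_1/t_0)}{8\pi}=\rho_c\Big(1-\frac{12\ln\Lambda}{\Lambda}\Big).$$

If $1+\bar n\le\theta/(5\ln\Lambda)$, then $e^{-L_v/2}\le\Lambda^{-5}$. Otherwise $(1+\bar n)/\theta\le(1+\varepsilon_N)\bar n/\rho_c$. Since $F$ is concave and $F(0)=0$, in both cases

$$e^{-L_v/2}\le(1+\varepsilon_N)F(\bar n(v)/\rho_c)+\Lambda^{-5}.\tag{14}$$

Insert Eq. (14) in Eq. (13) and integrate. In the main term, $\int n_X(u)\,du=N$ for every configuration, and $\langle F(\bar n/\rho_c)\rangle\le F(k_1*\rho/\rho_c)$. The term $\Lambda^{-5}$ occurs only for $|u-v|\le R'$, and $\Lambda^{-5}\pi R'^2=\pi N/\Lambda^3$. Adding Eq. (8) and enlarging the constant in $\varepsilon_N$, we obtain

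$$\langle\varphi,\gamma\varphi\rangle\le\int m_\varphi\big[(1+\varepsilon_N)NF(k_1*\rho/\rho_c)+b*\kappa*\rho\big]\,dv,$$

where $b\ge0$ is a fixed radial function with $\int b\le CN/\Lambda^2$. Finally, move the convolution from $m_\varphi$ to the bracket and use concavity once more. This proves Eq. (3), with $k=\kappa*k_1$ and $k'=\kappa*\kappa*b/\!\int b$. ∎

Both kernels contain $\kappa$ as a convolution factor. With $\rho_{\max}=\sup\kappa*\rho$, Theorem 1 therefore gives

$$\frac{n_0}N\le(1+\varepsilon_N)F\!\left(\frac{\rho_{\max}}{\rho_c}\right)+\varepsilon_N\frac{\rho_{\max}}{\rho_c}.\tag{15}$$

This is the quantitative CPO theorem.

## IV. A Gas that Reaches the Bound

It is enough to treat $1\le s\le s_0$. For $s<1$ we confine the gas to a smaller square of area $sA$, where the parameter equals one. This multiplies the zero-momentum occupation by $s$ and gives $s/e$.

Fix a small $\varepsilon>0$. We will choose $\delta$ small and $R_0$ large in terms of $\varepsilon$. Constants $c,C$ may depend on these choices and on $s_0$, but those in $O(\varepsilon)$ do not.

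Divide $Q$ into $n^2$ square cells of side $\ell=(1+o(1))N^\varepsilon$. At the center of cell $j$ place a disc $D_j$ of radius $r=N^{-100}$. Let $e_r$ be its lowest Dirichlet eigenvalue, and let $\chi_j\ge0$ be the eigenfunction, normalized by $\int\chi_j=1$. Put

$$\rho_1=(1-7\varepsilon)N/A,\qquad g^2=\rho_1\delta^4,\qquad\zeta=N^{-\varepsilon}.$$

Atoms in level $a$ move in $Q$, with constant potential $\delta^2/\ell^2$. Atoms in level $b$ are confined to the discs, with potential $\zeta-e_r$. The two levels are coupled by

$$V=-g\|\chi_1\|_2\sum_j\Big(L_j^{-1/2}\sum_i\mathbf 1_{D_j}(x_i)\,|b\rangle\langle a|_i+\text{h.c.}\Big).\tag{16}$$

In this section $L_j$ is the number of $b$ atoms in $D_j$. It is at least one where $L_j^{-1/2}$ acts. The Hamiltonian has the form (1).

The excited states in the discs lie very high. We show in the Appendix that omitting them changes $f_0$ by $o(1)$, for any particle number up to $N$. What remains is

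$$H_{\rm eff}=\int a^\dagger h\,a+\zeta\sum_jL_j-g\sum_j\big(E_j^\dagger a(\chi_j)+\text{h.c.}\big),\qquad h=-\nabla^2+\frac{\delta^2}{\ell^2}.\tag{17}$$

Here $h$ has Dirichlet conditions on $Q$, and $E_j$ lowers $L_j\in\{0,1,\dots\}$ with unit amplitude.$^{16}$ The total particle number $\mathcal N$ is conserved. We first work in the grand ensemble at zero chemical potential.

**Expansion in hops.** Expand the partition function in $g$ and apply Wick's theorem to the field $a$. The result is a sum of nonnegative terms, indexed by finite collections of *hops*. A hop leaves site $j$ at imaginary time $\tau$ and arrives at site $k$ at time $\tau'$. Its intensity is

$$\mathcal G_{jk}(t)=g^2\langle\chi_k,e^{-th}(1-e^{-h})^{-1}\chi_j\rangle,\qquad t=\tau'-\tau\ \ (\text{mod }1).\tag{18}$$

At each site, arrivals and departures must balance. They determine $L_j(\tau)$ up to its minimum. Summing over the minimum gives the site weight $(1-e^{-\zeta})^{-1}\omega_j$, where

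$$e^{-\zeta\nu_j}\le\omega_j=\exp\Big[-\zeta\int_0^1(L_j-\min L_j)\,d\tau\Big]\le1.\tag{19}$$

Here $\nu_j$ is the number of hop ends at $j$.

The same expansion gives, for $\varphi\ge0$,

$$\langle a^\dagger(\varphi)a(\varphi)\rangle=\langle\varphi,(e^h-1)^{-1}\varphi\rangle+g^2\sum_{j,k}\langle\varphi,h^{-1}\chi_j\rangle\langle\varphi,h^{-1}\chi_k\rangle\,\overline{C}_{jk}.\tag{20}$$

The number $\overline C_{jk}$ is an average, over two times, of

$$C_{jk}(t)=Z^{-1}\mathrm{Tr}\,\big(e^{-(1-t)H_{\rm eff}}E_k^\dagger e^{-tH_{\rm eff}}E_j\big).$$

This is the normalized hop sum with one extra departure at $j$ and one extra arrival at $k$. It is nonnegative. By Hölder's inequality it is at most one.

**The number of particles.** Put $\psi=g\sum_jh^{-1}\chi_j$. Since $C_{jk}\le1$, the mean number of $a$ atoms is at most $\mathrm{Tr}(e^h-1)^{-1}+\|\psi\|_2^2$.

The bound $\mathrm{Tr}\,e^{t\nabla^2}\le A/4\pi t$ shows that the first term is at most $(4\varepsilon+o(1))\rho_cA$, and $\rho_cA\le N$. The function $\psi$ lies below the solution for the infinite periodic array. The Fourier coefficients of that solution are at most $g/(4\pi^2|v|^2+\delta^2)$, with $v\in\mathbb Z^2$. Hence $\|\psi\|_2^2\le(1+\varepsilon)\rho_1A$ for small $\delta$.

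To count the hops, let the coupling $g_j$ at one site vary between $g$ and $eg$. Again $C_{jk}\le1$ gives

$$\langle\nu_j\rangle=g_j\,\partial_{g_j}\ln Z\le2g_j\Big\langle\chi_j,h^{-1}\sum_kg_k\chi_k\Big\rangle\le C\Lambda^2.$$

In the last step we used $g^2\le C\Lambda$ and $\langle\chi_j,h^{-1}\chi_j\rangle\le C\Lambda$. Integrating in $\ln g_j$ gives $\langle e^{\nu_j}\rangle\le e^{C\Lambda^2}$. Thus, with probability $1-o(1)$,

$$\nu_j\le\Lambda^3\quad\text{for every }j.\tag{21}$$

Also $\langle L_j\rangle\le\zeta^{-1}+\langle\nu_j\rangle$, so the discs contain $o(N)$ atoms on average. Altogether $\langle\mathcal N\rangle\le(1-\varepsilon)N$.

These estimates persist for chemical potentials between $0$ and $\mu=N^{-1/2}$. Integrating over that range gives $\langle e^{\mu\mathcal N}\rangle\le e^{\mu(1-\varepsilon)N}$, and therefore

$$\langle\mathcal N\,\mathbf 1_{\mathcal N>N}\rangle\le Ne^{-\varepsilon\sqrt N}.\tag{22}$$

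**Reduction to Gaussian currents.** Let $\mathcal V$ be the grid of sites at least $\varepsilon n$ lattice spacings from the walls. Join two sites of $\mathcal V$ by an edge if their separation $v$ satisfies $0<|v|\le R_0$.

Expand $(1-e^{-h})^{-1}$ in Eq. (18) as a geometric series. Since $\ell\to\infty$, this is a Riemann sum for $g^2h^{-1}$. Uniformly in $t$, on every edge,

$$\mathcal G_{jk}(t)=(1+o(1))\,g^2K_0(\delta|v|)/2\pi,$$

where $K_0$ is the modified Bessel function. Define

$$J_v=(1-\varepsilon)\frac{g^2}{\pi}K_0(\delta|v|),\qquad\Upsilon=\frac12\sum_{0<|v|\le R_0}J_vv_1^2.\tag{23}$$

We have $c\Lambda\le J_v\le C\Lambda$. Since $\int K_0(|x|)x_1^2\,dx/2\pi=2$, we can choose $\delta$ and $R_0$ so that $\Upsilon\ge2(1-2\varepsilon)\rho_1$.

We now split the positive weights in three steps.

1. Multiply every hop intensity by $e^{-2\zeta}$, and replace $\omega_j$ by $\tilde\omega_j=e^{\zeta\nu_j}\omega_j\ge1$. This leaves the sum unchanged. On each edge, and in each direction, split off the constant intensity $J_v/2$. Call these hops *free*. The remaining intensity is nonnegative for large $N$.

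2. Write $\tilde\omega_j=1+(\tilde\omega_j-1)$, and call the site *defective* when the second term is chosen. Given the hops, these choices are independent. On the event (21), each has probability at most $\zeta\Lambda^3$.

3. On an edge $e$ between nondefective sites, sum over the free hops at fixed net current $n_e$. The result is the Bessel function $\mathrm I_{n_e}(J_e)$. Hartman and Watson$^{17}$ showed that there is a probability measure $\mu_J$ on $(0,\infty)$ with
$$\mathrm I_n(J)=\mathrm I_0(J)\int e^{-tn^2/2}\,d\mu_J(t).\tag{24}$$
We introduce the variable $t_e$ in this way, as is done for classical rotors in Ref. 18. Call the edge *defective* if $t_e>(1+\varepsilon)/J_e$.

Defective edges are rare. Fourier summation of Eq. (24) expresses $e^{J\cos\vartheta}/\mathrm I_0(J)$ as a mixture of periodic Gaussians. Take $\vartheta=\sqrt\varepsilon$. Those Gaussians with $t>(1+\varepsilon)/J$ are at least $ce^{-J\vartheta^2/2(1+\varepsilon)}$ at this point. Since $\mathrm I_0(J)\ge ce^J/\sqrt J$,

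$$\mu_J\big(t>(1+\varepsilon)/J\big)\le C\sqrt J\,e^{-\varepsilon^2J/5}.$$

Given the currents, the $t_e$ are independent. Their laws are $\mu_J$ tilted by a decreasing function, so the same bound applies. Consequently, the probability that (21) holds and that $l$ specified sites and edges are all defective is at most $N^{-cl}$.

Assign to each longer edge a shortest nearest-neighbor path, in a translation-invariant way. *Retain* an edge if neither it nor its ends are defective, and if, for a longer edge, all edges of its path are retained. Let the *environment* consist of all the data except the free hops on retained edges.

Let $\mathcal L$ be the lattice of divergence-free integer flows on retained edges, and define

$$\|y\|^2=\sum_et_ey_e^2,\qquad\Theta(y)=\sum_{z\in\mathcal L}e^{-\|z+y\|^2/2}.$$

Given the environment, the remaining sum in $Z$ is $\Theta(y)$, for an integer flow $y$ whose divergence balances the other hops. Inserting the sources of $C_{jk}$ and $C_{kj}$ at nondefective sites changes it to $\Theta(y\pm\Gamma)$, where $\Gamma$ is a unit integer flow between $j$ and $k$. The two extra hop ends cost a factor $e^{-2\zeta}$.

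We use two results of Regev and Stephens-Davidowitz,$^{12}$ which are close relatives of Ginibre's inequality.$^{19}$

- **(RS1)** For every lattice and all $y,y'$, one has $\Theta(y+y')\Theta(y-y')\Theta(0)^2\ge\Theta(y)^2\Theta(y')^2$.
- **(RS2)** If $q\in\mathbb Z^d$ has weight $e^{-q\cdot Mq}$, then the mean of $\cos(a\cdot q)$ is nondecreasing in the positive definite form $M$. This is their covariance monotonicity, after Poisson summation.

By (RS1), $\Theta(y+\Gamma)+\Theta(y-\Gamma)\ge2\Theta(y)\Theta(\Gamma)/\Theta(0)$. The unknown flow $y$ thus drops out. Averaging over the environment gives

$$\tfrac12(\overline C_{jk}+\overline C_{kj})\ge e^{-2\zeta}\big\langle\Theta(\Gamma)/\Theta(0)\big\rangle,\tag{25}$$

where the ratio is taken to be zero if no $\Gamma$ exists. The Appendix proves the following estimate.

**Lemma 3.** *Let $j,k$ be at least $\varepsilon n$ from each other and from the boundary of $\mathcal V$. With probability $1-o(1)$, uniformly in $j$ and $k$, a flow $\Gamma$ exists and*

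$$\frac{\Theta(\Gamma)}{\Theta(0)}\ge\exp\Big[-\frac{(1+\varepsilon)\ln n}{2\pi\Upsilon}\Big]-o(1).\tag{26}$$

**Completion of the proof of Theorem 2.** We have $\ln n\le\Lambda/2$ and $\Upsilon\ge2(1-2\varepsilon)\rho_1$. The right side of Eq. (26) is therefore at least $(1-O(\varepsilon))e^{-1/s}$. The lemma covers a fraction $1-O(\varepsilon)$ of all pairs of sites.

For the constant orbital and $j\in\mathcal V$, we have $\langle\varphi,h^{-1}\chi_j\rangle=(1+o(1))A^{-1/2}\ell^2/\delta^2$. Equations (20) and (25) now give

$$\langle a^\dagger(\varphi)a(\varphi)\rangle\ge(1-O(\varepsilon))\frac{g^2n^4\ell^4}{A\delta^4}e^{-1/s}=(1-O(\varepsilon))Ne^{-1/s}.\tag{27}$$

By Eq. (22), some canonical state with $N'\le N$ atoms satisfies the same bound. Place the other $N-N'$ atoms, in level $b$, in one further disc in which the levels are not coupled. Impose this occupation as a hard constraint. These atoms form an independent system and do not change $f_0$.

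We have obtained an $N$-particle Hamiltonian (1) with $f_0/N\ge(1-O(\varepsilon))e^{-1/s}$. Letting $N\to\infty$ and then $\varepsilon\to0$ proves Theorem 2. ∎

## V. Discussion

At fixed temperature and fixed mean density $\bar\rho=N/A$, Theorem 2 reads

$$\sup_H\frac{f_0}{N}=\Big(\frac2e+o(1)\Big)\frac{\bar\rho\lambda^2}{\ln N}.\tag{28}$$

The logarithm in the Hohenberg theorem is thus the true rate, and $2/e$ is the true constant. The faster $1/\sqrt N$ decrease found in Ref. 3 is special to the ideal gas in a harmonic trap.

The optimal gas in Eq. (28) is not uniform. It is compressed until its phase-space density is $\frac12\ln N$. At that point phase fluctuations leave a fraction $1/e$ of the atoms in the condensate. Further compression loses more in overlap with the constant orbital than it gains in coherence.

Equation (15) says how strongly the density must diverge for a spatial condensate to survive. If $n_0\ge\nu N$ for a fixed $0<\nu<1$, then

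$$\rho_{\max}\lambda^2\ge\tfrac12\big(F^{-1}(\nu)-o(1)\big)\ln N.\tag{29}$$

The ideal trapped gas, whose central density grows as $\sqrt N$, satisfies this easily. For hard discs of diameter $a$ at bounded temperature, packing gives $\rho_{\max}\le(1+o(1))\,4/\pi a^2$. A condensate fraction $\nu$ then requires

$$k_BT\le\frac{(16+o(1))\,\hbar^2}{ma^2F^{-1}(\nu)\ln N}.\tag{30}$$

In the thermodynamic limit of a harmonic trap, $\omega\sqrt N$ is constant. Equation (30) then bounds the pseudo-critical temperature by a multiple of $\hbar\omega\sqrt N/(k_B\ln N)$, the form that Mullin offered as a possibility.

The upper bounds hold for every Hamiltonian (1), including ordinary one-level atoms. Our proof of optimality uses a second internal level and a number-dependent coupling between the levels. Spin-wave theory suggests that one-level atoms with a weak pair repulsion also reach $F(s)$. We have not proved that, nor a lower bound matching Eq. (30) for hard discs.

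## Appendix

**Excited states of the microtraps.** Work with at most $N$ atoms. Let $\mathcal T$ be $N$ plus the kinetic energy, with $e_r$ subtracted for each $b$ atom. Let $P$ project onto states in which every $b$ atom occupies one of the $\chi_j$. Then $P$ commutes with $\mathcal T$, and $PHP$ is the Hamiltonian (17). Put $H'=PHP+(1-P)H(1-P)$.

Let $N_\perp$ count the excited $b$ atoms, and let $N_D$ count the $a$ atoms inside the discs. We have

$$N_\perp\le Cr^2\mathcal T,\qquad N_D\le Cr^2\Lambda\,\mathcal T.$$

The first inequality is the spectral gap in a disc. The second follows from Hölder's inequality and the Sobolev bound $\|\phi\|_p^2\le Cp\|\phi\|_{H^1}^2$ in each cell, with $p=\ln(1/r)$.

The coefficient in Eq. (16) is at most $C\sqrt\Lambda/r$. The difference $H-H'$ only converts $a$ atoms in the discs to excited $b$ atoms and back. The Schwarz inequality therefore gives

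$$\pm V\le\tfrac12\mathcal T+CN\Lambda^2,\qquad\pm(H-H')\le C\Lambda r\,\mathcal T.$$

Thus both $H$ and $H'$ lie between $\frac12\mathcal T-CN\Lambda^2$ and $\frac32\mathcal T+CN\Lambda^2$. The entropy of any state is at most

$$\langle\mathcal T\rangle/4+\ln\mathrm{Tr}\,e^{-\mathcal T/4}\le\langle\mathcal T\rangle/4+CN\Lambda.$$

The free energies are at most $CN\Lambda^2$, so $\langle\mathcal T\rangle\le CN\Lambda^2$ in both Gibbs states.

The sum of the two relative entropies of these states equals $\langle H-H'\rangle_{H'}-\langle H-H'\rangle_H$, which is at most $CN\Lambda^3r$. By Pinsker's inequality, their trace distance is $O(N^{-49})$. In the Gibbs state of $H'$, the weight of $1-P$ is at most $\langle N_\perp\rangle\le CN\Lambda^2r^2$. Hence $f_0$ differs by $o(1)$ from its value for Eq. (17).

**Proof of Lemma 3.** Let $d$ denote one plus the distance to $\{j,k\}$, so that $\sum d^{-2}\le C\Lambda$. Write $\partial p$ for the unit circulation around a plaquette $p$. For a longer edge $e$, write $c_e$ for the unit cycle formed by $e$ and its assigned path.

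*A trial flow.* On plaquettes define

$$\alpha(p)=\frac{\arg(p-j)-\arg(p-k)}{2\pi}.$$

Place the cut on a shortest lattice path from $j$ to $k$, and take the branch vanishing at infinity. Multiply $\alpha$ by a smooth cutoff that vanishes within $\varepsilon n/4$ of the boundary and equals one beyond $\varepsilon n/2$.

The increments of the continuous branches of $\alpha$ across edges define a nearest-neighbor unit flow $I^0$ from $j$ to $k$. It differs from $\sum_p\alpha(p)\partial p$ by an integer flow, and

$$|I^0|\le C/d,\qquad|\nabla I^0|\le C/d^2,\qquad\sum_e(I^0_e)^2\le\pi^{-1}\ln n+C.$$

Regard the two components of $I^0$ at a site $z$ as a vector $I^0(z)$. For each longer edge $e=(z,z+v)$, put $\beta_e=J_v\,v\cdot I^0(z)/\Upsilon$, and define $I^1=I^0+\sum_e\beta_ec_e$.

By square symmetry, $\frac12\sum_vJ_v\,v\otimes v$ is $\Upsilon$ times the identity. It follows that $I^1_e=J_v\,v\cdot I^0(z)/\Upsilon+O(d^{-2})$ on every edge, including the nearest-neighbor ones. Hence

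$$\sum_e\frac{(I^1_e)^2}{J_e}\le\frac{\ln n}{\pi\Upsilon}+\frac C\Lambda.\tag{A1}$$

*Avoiding the defects.* Group the plaquettes into *faces*, by joining them across nearest-neighbor edges that are not retained. A union bound gives a constant $l_0$ such that, with probability $1-o(1)$, every face has at most $l_0$ plaquettes. With the same probability, no defect lies within any fixed distance of $j$ or $k$.

Choose a representative plaquette $\pi(p)$ for the face containing $p$. Faces joined to the exterior are represented by the exterior, where $\alpha=0$. The lattice $\mathcal L$ has a basis consisting of the circulations around the other faces and the cycles $c_e$ of the retained longer edges.

Add to $I^0$, at each $p$, the circulation $\partial p$ times the continuous increment of $\alpha$ from $p$ to $\pi(p)$ within the face. No face surrounds $j$ or $k$, so the new flow vanishes on all edges that are not retained. Now add $\beta_ec_e$ for the retained longer edges. The resulting unit flow has the form

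$$I=\Gamma+y,\qquad y=\sum_p\alpha(\pi(p))\,\partial p+\sum_{e\ \rm retained}\beta_ec_e.\tag{A2}$$

Here $y$ lies in the real span of $\mathcal L$, and $\Gamma$ is an integer flow on retained edges.

The flows $I$ and $I^1$ are both $O(1/d)$, and they differ only within a bounded distance of a defect. On the event just described and (21), the mean change in the sum (A1) is at most $CN^{-c}\Lambda^{-1}\sum d^{-2}=o(1)$. With probability $1-o(1)$, therefore,

$$\|I\|^2\le\frac{(1+\varepsilon)\ln n}{\pi\Upsilon}+o(1).\tag{A3}$$

We fix such an environment from now on.

*Vortices.* Let $M$ be the Gram matrix of our basis. Let $\mathsf E$ denote the average over dual integer vectors $q$ with weight $e^{-2\pi^2q\cdot M^{-1}q}$. Split $I=I^\perp+I^\parallel$ orthogonally, with $I^\parallel$ in the span of $\mathcal L$. Poisson summation gives

$$\frac{\Theta(\Gamma)}{\Theta(0)}=e^{-\|I^\perp\|^2/2}\,\mathsf E\cos2\pi q\cdot(I^\parallel-y).$$

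Pairing $z$ with $-z$ in the definition of $\Theta$ shows that $\mathsf E\cos2\pi q\cdot I^\parallel=\Theta(I^\parallel)/\Theta(0)\ge e^{-\|I^\parallel\|^2/2}$. Hence

$$\frac{\Theta(\Gamma)}{\Theta(0)}\ge e^{-\|I\|^2/2}-\big(2-2\,\mathsf E\cos2\pi q\cdot y\big)^{1/2}.\tag{A4}$$

It remains to show that $\mathsf E\cos2\pi q\cdot y\to1$. The vector $q$ consists of face charges $q'$, which we place on the representatives, and charges $q_e$ on the longer edges.

A flow with face coefficients $H_f$ and cycle coefficients $z_e$ has squared norm at most $(C/\Lambda)(\|\nabla H_f\|_2^2+\sum z_e^2)$. Here the face coefficients are viewed as a function on plaquettes. Faces have bounded size, so $\|\nabla(\phi\circ\pi)\|_2\le C\|\nabla\phi\|_2$ for every plaquette function $\phi$ that vanishes on the exterior. Using $\phi\circ\pi$ in the variational formula for $M^{-1}$ gives

$$q\cdot M^{-1}q\ge c\Lambda\Big(q'\cdot Gq'+\sum_eq_e^2\Big),$$

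where $G=(-\Delta)^{-1}$ is the Dirichlet Green function on plaquettes.

The operator $\mathsf P=1+\Delta/8$ is nonnegative, and $8G=\sum_{l\ge0}\mathsf P^l$. Thus $8G\ge G_S\ge1$, where $G_S=\sum_{l=0}^S\mathsf P^l$ has range $S$. By (RS2), it suffices to prove our claim for the weight

$$\exp\Big[-c_1\Lambda\Big(q'\cdot G_Sq'+\sum_eq_e^2\Big)\Big].\tag{A5}$$

The constant $c_1>0$ does not depend on $S$.

In Eq. (A5) the $q_e$ are independent, with variance at most $CN^{-c_1}$. Since $\sum\beta_e^2\le C\Lambda$, their contribution to $q\cdot y$ tends to zero in mean square.

Group the nonzero face charges into clusters, linking those within lattice distance $S$. Distinct clusters do not interact. Deleting a cluster $\xi$ shows that its probability is at most

$$N^{-c_1\xi\cdot G_S\xi}\le N^{-c_1\|\xi\|_1}.$$

There are at most $C_S^{\,l}$ clusters with $\|\xi\|_1=l$ through a given plaquette. So that plaquette is charged with probability $O(N^{-c_1})$. Moreover, with probability $1-o(1)$, all clusters satisfy $\|\xi\|_1\le l_1=\lceil2/c_1\rceil$.

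We can choose $S$ so that every integer $\xi$ on $\mathbb Z^2$ with $\|\xi\|_1\le l_1$ and nonzero total charge has $\xi\cdot G_S\xi\ge2/c_1$. Suppose otherwise, and take counterexamples with $S\to\infty$. Along a subsequence they split into groups of fixed shape whose mutual distances diverge. One group $\xi_*$ is not neutral. Since $G_S$ increases with $S$ and has finite range, we get $\xi_*\cdot G_{S'}\xi_*\le2/c_1$ for every fixed $S'$. This contradicts the logarithmic divergence of the energy of a net charge in 2D.

With this $S$, a union bound over at most $N$ positions shows that, with probability $1-o(1)$, all clusters farther than $S$ from the boundary are neutral. The other clusters lie where $\alpha=0$. A neutral cluster contributes to $q\cdot y$ a number within $C/d$ of an integer.

Finally, the sign of each cluster can be reversed independently without changing the weight (A5). A similar reversal is used in Ref. 20. Averaging over the signs gives

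$$1-\mathsf E\cos2\pi q\cdot y\le o(1)+CN^{-c_1}\sum d^{-2}=o(1).$$

Together with Eqs. (A3) and (A4), this proves Lemma 3. ∎
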